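\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}

\title{Bipartite Matching in Massive Graphs:\\ The Exact Ratio of EDCS from One Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a graph is too large to store, a common way to find a large matching is to pass to a sparse subgraph first. The \emph{edge-degree constrained subgraph (EDCS)} of Bernstein and Stein [ICALP'15] is a standard choice. Azarmehr, Behnezhad, and Roghani [ICML'24] proved that the approximation ratio of a $(\beta,\beta^-)$-EDCS in bipartite graphs is given exactly by a linear program with $\Theta(\beta^2)$ variables. They solved it by computer for $\beta\le 100$, and the best ratio they found was $.677$, at $(6,5)$.

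\smallskip
We give a short, explicit proof of their theorem for all $\beta>\beta^-\ge1$, which also determines the ratio. The ratio comes from a one-line recurrence that takes the smaller of two terms. Read as two inequalities, the recurrence proves the guarantee. Read as two constructions, it builds a tight instance. The only result we assume is K\H{o}nig's theorem. It follows by hand that the ratio at $(6,5)$ is $21/31$, and that every other choice of parameters is worse.
\end{abstract}

\section{Introduction}

A \emph{matching} is a set of pairwise disjoint edges, and finding a largest one is a basic step in many allocation and clustering tasks. The graphs in these tasks often have far more edges than one machine can hold.

\paragraph{Graph Sparsification:} One remedy is to keep only $O(n)$ edges of the $n$-vertex input, chosen so that a large matching survives. Bernstein and Stein \cite{BS15} designed the EDCS for this purpose in dynamic graphs. It has since been used in parallel computation \cite{ABBMS19}, in streaming \cite{Ber20}, and in communication and stochastic problems \cite{AB19}. This paper concerns the question behind these uses: how large a matching must an EDCS contain?

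\subsection*{Background}

We write $\mu(G)$ for the largest size of a matching in $G$.

\begin{definition}[\cite{BS15}]
Let $\beta>\beta^-\ge1$ be integers. A subgraph $H$ of $G$ is a \emph{$(\beta,\beta^-)$-EDCS} if the \emph{edge-degree} $\deg_H(u)+\deg_H(v)$ is at most $\beta$ for each edge $(u,v)$ of $H$, and at least $\beta^-$ for each other edge $(u,v)$ of $G$.
\end{definition}

The \emph{approximation ratio} is the infimum of $\mu(H)/\mu(G)$. It is at least $2/3-O(\varepsilon)$ when $\beta\ge1/\varepsilon$ and $\beta^-\ge(1-\varepsilon)\beta$; see \cite{BS15,AB19} for bipartite graphs and \cite{Beh21} for general graphs. These analyses are not tight for small $\beta$.

For bipartite graphs, Azarmehr, Behnezhad, and Roghani \cite{ABR24} gave an exact characterization through a factor-revealing linear program, restated below as LP~1. Their main theorem says that its optimal value $r$ satisfies $\mu(G)\le r\cdot\mu(H)$ in every instance, with equality in some instance. For the inequality, they count the vertices and edges of each type. For tightness, they scale a rational optimum to integers and realize it as a graph. This step, which \cite{ABR24} describes in outline, must produce three overlapping edge sets with prescribed degrees from an optimum of unknown shape. The proof does not identify $r$ or the tight graph, and the ratios reported in \cite{ABR24} come from an LP solver. We know of no other proof of the theorem.

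\subsection*{Our Contribution}

We prove the theorem of \cite{ABR24} by writing down the answer. Let $c=\beta-\beta^-$. Set $w(i)=0$ for integers $i\le0$, and
\begin{equation}\label{eq:w}
w(i)=\min\left\{\frac{i}{\beta-i-1},\ \ \frac{i\,\bigl(1+w(i-c)\bigr)}{\beta-i}\right\}\qquad\text{for }1\le i\le\beta-1,
\end{equation}
where the first term is $+\infty$ if $i=\beta-1$. Then let
\begin{equation}\label{eq:W}
W=\min_{0\le i\le\beta^-}\bigl(w(i)+w(\beta^--i)\bigr).
\end{equation}

\paragraph{Our Results:} We show that the approximation ratio in bipartite graphs is $W/(1+W)$, that it is attained, and that the optimal value of LP~1 is its reciprocal (Theorem~\ref{thm:main}). For example, at $(6,5)$ the values $w(1),\dots,w(5)$ are $\frac15,\frac35,\frac32,4,25$. Hence $W=\frac35+\frac32$, and the ratio is $21/31=.6774\ldots$. The patterns that \cite{ABR24} observed for $\beta\le100$ also follow, now for every $\beta$ (Corollary~\ref{cor:values}).

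\paragraph{Our Analysis:} The proof consists of one charging argument and one induction. The induction glues together complete bipartite graphs, and it replaces the realization of an arbitrary LP optimum. The charging argument does the job of the solver. We need neither the existence nor the rationality of LP optima. In fact, a reader who wants only the exact ratio can skip LP~1 altogether.

Several ingredients come from earlier work. Counting the edges of $H$ between a minimum vertex cover of $H$ and the optimal edges that it misses is the approach of \cite{BS15,AB19}. Our charging refines that count by treating each degree separately, and it is an instance of dual fitting for a factor-revealing LP \cite{JMMSV03}. The first of our two constructions generalizes one half of the tight example of \cite{BS15} (see \cite[Figure~1]{ABR24}). LP~1 and the map from instances to its feasible solutions are due to \cite{ABR24}.

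\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and the parameters $\beta>\beta^-\ge1$ are fixed. An \emph{instance} is a bipartite graph $G$ together with a $(\beta,\beta^-)$-EDCS $H$ of $G$. We write $d_v=\deg_H(v)$, so $d_v\le\beta-1$. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\begin{proposition}[K\H{o}nig's Theorem; see \cite{LP86}]
A minimum vertex cover of a bipartite graph $H$ has exactly $\mu(H)$ vertices.
\end{proposition}

In an instance, $M^*$ denotes a maximum matching of $G$, and $C$ a minimum vertex cover of $H$. By minimality, $d_v\ge1$ for all $v\in C$.

\paragraph{The Linear Program of \cite{ABR24}:} The LP also refers to a maximum matching $M$ of $H$. Since $|M|=|C|$, each edge of $M$ has exactly one endpoint in $C$, and $M$ covers $C$.

A \emph{vertex profile} $v$ consists of a side ($L$ or $R$), a degree $d_v\in\{0,\dots,\beta-1\}$, and three bits saying whether $v\in C$, whether $M$ covers $v$, and whether $M^*$ covers $v$. If $v\in C$ then $M$ must cover $v$, and if $M$ covers $v$ then $d_v\ge1$. An \emph{edge profile} $e=(u,v)$ consists of a vertex profile from each side and three bits for membership in $H$, $M$, and $M^*$, subject to the following rules:\footnote{Together with the two rules for vertices, these are the ten validity conditions of \cite{ABR24}, regrouped. That paper uses a Hall's witness $A\subseteq L$; the translation is $C=(L\setminus A)\cup N_H(A)$.}
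\begin{enumerate}[label=(E\arabic*),itemsep=0pt]
\item if $e\in H$, then $d_u,d_v\ge1$, $d_u+d_v\le\beta$, and some endpoint is in $C$;
\item if $e\notin H$, then $e\in M^*$ and $d_u+d_v\ge\beta^-$;
\item if $e\in M$, then $e\in H$, exactly one endpoint is in $C$, and $M$ covers both endpoints;
\item if $e\in M^*$, then $M^*$ covers both endpoints.
\end{enumerate}
There is a variable $x_v\ge0$ or $x_e\ge0$ for each profile. For $F\in\{H,M,M^*\}$, let $x(F)$ be the sum of $x_e$ over the profiles $e\in F$, and let $x(F,v)$ be the sum over those with endpoint $v$.
\[
\boxed{\quad
\begin{aligned}
\textbf{LP 1:}\quad\text{maximize}\quad & x(M^*)\\
\text{subject to}\quad & x(H,v)=d_vx_v &&\text{for all }v,\\
& x(F,v)=x_v &&\text{for }F\in\{M,M^*\}\text{ and all $v$ covered by }F,\\
& x(M)=1.
\end{aligned}\quad}
\]

\section{A Direct Analysis of the EDCS via a Recurrence}\label{sec:proof}

Think of $w(i)$ as the cost, in vertices of $C$, of giving degree $i$ to one vertex outside $C$. Its neighbors may have degree $\beta-i$, and in a bad instance each of them also has its own edge of $M^*$. If that edge is in $H$, the neighbor has only $\beta-i-1$ edges left to offer. If it is not, the neighbor offers all $\beta-i$ edges, but its partner in $M^*$ needs degree $i-c$, which costs a further $w(i-c)$. These are the two terms of \eqref{eq:w}, and $W$ is the cost of an edge of $M^*$ that avoids $C$. The theorem confirms that this accounting is exact.

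\begin{theorem}\label{thm:main}
Let $r=1+1/W$. Every $(\beta,\beta^-)$-EDCS $H$ of a bipartite graph $G$ satisfies $\mu(G)\le r\cdot\mu(H)$, and equality holds in some instance with $\mu(H)>0$. Moreover, $r$ is the optimal value of LP~1.
\end{theorem}

Note that $w(i)>0$ for $i\ge1$, so $W>0$. Also, $w$ is nondecreasing, because by induction both terms of \eqref{eq:w} are. We split the theorem into an upper bound and a construction.

\begin{claim}\label{clm:upper}
Every instance satisfies $\mu(G)\le r\cdot\mu(H)$, and every feasible solution of LP~1 has value at most $r$.
\end{claim}

\begin{proof}
Give $1+W$ units of charge to each vertex of $C$. Every vertex $v$ puts $z_v$ units on each of its edges in $H$ (a negative amount is a withdrawal) and is left with $y_v$ units. Writing $a(i)=\min\{w(i),W\}$ and $0/0=0$, the amounts are
\begin{align*}
z_v&=-a(d_v)/d_v, & y_v&=a(d_v) &&\text{if }v\notin C,\\
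z_v&=\max_{1\le i\le\beta-d_v}a(i)/i, & y_v&=1+W-d_vz_v &&\text{if }v\in C.
\end{align*}
Each $u\in C$ satisfies
\[
\text{(a)}\ \ y_u+z_u\ge W,\qquad\quad
\text{(b)}\ \ y_u\ge W-w(\beta^--d_u),\qquad\quad
\text{(c)}\ \ y_u\ge W/2.
\]
Indeed, let $i$ attain the maximum in $z_u$, so that $z_u\le w(i)/i$ and $d_u\le\beta-i$. The first term of \eqref{eq:w} gives $(d_u-1)z_u\le1$, which is (a). The second gives $y_u\ge W-w(i-c)$. This implies (b), since $i-c\le\beta^--d_u$, and it implies (c) if $i=1$. If $i\ge2$, then $z_u\le W/2$ and (c) follows from (a). In particular, $y_v\ge0$ and $y_v+z_v\ge0$ for every vertex $v$; outside $C$ this is immediate.

Now let each edge of $M^*$ collect what is left at its endpoints. We show that the resulting charge of each edge $e=(u,v)\in H\cup M^*$ satisfies
\begin{equation}\label{eq:edge}
[e\in H]\,(z_u+z_v)+[e\in M^*]\,(y_u+y_v)\ \ge\ [e\in M^*]\,W.
\end{equation}
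\begin{itemize}[itemsep=2pt]
\item Suppose $e\in H$, say with $u\in C$. Then $z_u+z_v\ge0$: either $v\in C$, or $i=d_v$ takes part in the maximum defining $z_u$. Also $(y_u+z_u)+(y_v+z_v)\ge W$ by (a).
\item Suppose $e\notin H$, so $d_u+d_v\ge\beta^-$. We need $y_u+y_v\ge W$. This is clear if either term equals $W$, so assume that each endpoint $t\notin C$ has $y_t=w(d_t)$. As $w$ is nondecreasing, the bound follows from \eqref{eq:W}, (b), or (c), according as $e$ has zero, one, or two endpoints in $C$.
\end{itemize}
Summing \eqref{eq:edge} over the edges and using $y_v\ge0$, we get
\[
W\mu(G)\le\sum_v(d_vz_v+y_v)=(1+W)\,|C|=(1+W)\,\mu(H).
\]

The same sum bounds LP~1. The amounts $y_v,z_v$ depend only on the profile of $v$, and the only facts about $e$ used for \eqref{eq:edge} were (E1) and (E2). So we may weight \eqref{eq:edge} by $x_e$ and sum over edge profiles. Since $x(M^*,v)\in\{0,x_v\}$ by (E4), this gives
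\[
W\cdot x(M^*)\le\sum_vx_v(d_vz_v+y_v)=(1+W)\sum_{v\in C}x_v .
\]
Finally, $\sum_{v\in C}x_v=\sum_{v\in C}x(M,v)=x(M)=1$ by (E3).
\end{proof}

\begin{claim}\label{clm:lower}
Some instance has $\mu(G)\ge r\cdot\mu(H)>0$.
\end{claim}

\begin{proof}
Suppose we have two instances, each with a marked nonempty set of vertices on one side. To \emph{join} these sets, take disjoint copies of each instance until the two marked sets have equal size. Then add a perfect matching between the sets to $G$, but not to $H$. The resulting graph is simple and bipartite, and no degree in $H$ changes. So we obtain an instance whenever the new edges have edge-degree at least $\beta^-$.

An \emph{$i$-gadget} is an instance with a nonempty set $T$ of \emph{terminals}, all on one side and of degree at least $i$ in $H$, such that
\[
\mu(H)\le w(i)\,|T|\le\mu(G-T).
\]
Disjoint copies of an $i$-gadget form an $i$-gadget. We build one for every $i\le\beta-1$ by induction. For $i\le0$, take a single vertex. For $i\ge1$, follow the term that attains the minimum in \eqref{eq:w}.
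\begin{itemize}[itemsep=2pt]
\item \emph{First term.} Take a complete bipartite graph with sides $S,T$ of sizes $i$ and $\beta-i-1$, and attach a pendant edge to each vertex of $S$. Put all edges in $H$; their edge-degrees are at most $\beta$. The set $S$ covers $H$ and the pendant edges avoid $T$. Hence $\mu(H)\le|S|\le\mu(G-T)$, and $|S|=w(i)|T|$.
\item \emph{Second term.} Take a complete bipartite graph with sides $S,T$ of sizes $i$ and $\beta-i$. Put all its edges in $H$; their edge-degree is $\beta$. Join $S$ to the terminals of an $(i-c)$-gadget. The new edges have edge-degree at least $(\beta-i)+(i-c)=\beta^-$. Let $S$ and $T$ now include all copies. The set $S$ covers the complete bipartite graphs, and the $|S|$ new edges extend any matching of the smaller gadget that avoids its terminals. Hence
\[
\mu(H)\le|S|+w(i-c)\,|S|\le\mu(G-T).
\]
The middle expression equals $w(i)|T|$, since $|S|/|T|=i/(\beta-i)$.
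\end{itemize}
Finally, let $i$ attain the minimum in \eqref{eq:W}, and join the terminals of an $i$-gadget to those of a $(\beta^--i)$-gadget. This adds some number $m\ge1$ of edges, each of edge-degree at least $\beta^-\ge1$. Therefore $0<\mu(H)\le Wm$ and $\mu(G)\ge Wm+m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two claims give the inequality and a tight instance, and they bound LP~1 by $r$. In the tight instance, count the vertices and the edges of $H\cup M^*$ with each profile, and divide by $\mu(H)$. The constraints of LP~1 then just count edge endpoints and state that $|M|=\mu(H)$. So this solution is feasible, and its value is $\mu(G)/\mu(H)=r$.
\end{proof}

\section{Explicit Solutions}\label{sec:values}

We now derive the numerical findings of \cite{ABR24} from Theorem~\ref{thm:main}, with no bound on $\beta$. Let $\alpha=W/(1+W)$ denote the approximation ratio in bipartite graphs. It increases with $W$ and equals $2/3$ at $W=2$. Table~\ref{tab:small} evaluates the recurrence for the smallest cases with $\beta^-=\beta-1$.

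\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c||c|c|}
\hline
$(\beta,\beta^-)$ & $w(1)$ & $w(2)$ & $w(3)$ & $w(4)$ & $w(5)$ & $W$ & $\alpha$\\ \hline
$(2,1)$ & $1$ & - & - & - & - & $1$ & $1/2$\\ \hline
$(3,2)$ & $1/2$ & $3$ & - & - & - & $1$ & $1/2$\\ \hline
$(4,3)$ & $1/3$ & $4/3$ & $7$ & - & - & $5/3$ & $5/8$\\ \hline
$(5,4)$ & $1/4$ & $5/6$ & $11/4$ & $15$ & - & $5/3$ & $5/8$\\ \hline
$(6,5)$ & $1/5$ & $3/5$ & $3/2$ & $4$ & $25$ & $21/10$ & $21/31$\\ \hline
\end{tabular}
\caption{Exact ratios computed from \eqref{eq:w} and \eqref{eq:W}.}
\label{tab:small}
\end{table}

\begin{corollary}\label{cor:values}
The remaining parameters behave as follows.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item If $\beta^-=\beta-1$ and $\beta\ge7$, then $\alpha=\frac23$ for odd $\beta$, and $\alpha=\frac{2k(k-1)+1}{3k(k-1)+1}$ for $\beta=2k$.
\item If $\beta^-\le\beta-2$, then $\frac{2\beta^-}{2\beta+\beta^-}\le\alpha<\frac23$.
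\end{enumerate}
Consequently $\alpha\le21/31$ for all parameters, with equality only at $(6,5)$.
\end{corollary}

\begin{proof}
Write $b=\beta^-$. By \eqref{eq:w}, we have $w(i)\ge i/(\beta-i)$ for $0\le i\le\beta-1$.

(i) Let $3\le i\le b-1$. The first term of \eqref{eq:w} attains the minimum if $(b-i)\,w(i-1)\ge1$. Since $w(i-1)\ge(i-1)/(b-i+2)$, it suffices that $(b-i)(i-2)\ge2$. This holds because the two factors are positive integers with sum $b-2\ge4$. Thus $w(i)=i/(b-i)$, and
\[
w(i)+w(b-i)=2+\frac{(b-2i)^2}{i(b-i)}\qquad\text{for }3\le i\le b-3.
\]
This is smallest at $i=\lfloor b/2\rfloor$. There it equals $2$ for odd $\beta$, and $2+\frac1{k(k-1)}\le\frac{25}{12}$ for $\beta=2k$. The other sums in \eqref{eq:W} are larger, since $w(b)\ge w(b-1)=b-1\ge5$ and $w(2)+w(b-2)\ge\frac2{b-1}+\frac{b-2}2\ge\frac{12}5$.

(ii) The first term of \eqref{eq:w} gives $w(i)\le i/(b+1-i)$ for $0\le i\le b$. So $w(\lfloor b/2\rfloor)<1$ and $w(\lceil b/2\rceil)\le1$, and hence $W<2$. In the other direction, convexity of $i/(\beta-i)$ gives $W\ge2b/(2\beta-b)$. This is the stated lower bound, which is also what the count in \cite{AB19} yields.

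In both cases $W\le25/12<21/10$, so the last assertion follows from Table~\ref{tab:small}.
\end{proof}

For comparison with the solver, the pairs $(7,5)$, $(8,7)$, $(9,7)$, and $(10,9)$ have ratios $51/91$, $25/37$, $25/41$, and $41/61$. The corresponding entries of \cite[Table~1]{ABR24} are $.5604$, $.6756$, $.6097$, and $.6721$.

\section{Conclusion}

For every choice of parameters, a worst case for the EDCS in bipartite graphs can be assembled from complete bipartite graphs by two rules. A single charging argument shows that no instance, and no solution of the LP of \cite{ABR24}, is worse. The formula does not extend unchanged to general graphs. A triangle is a $(4,2)$-EDCS of the graph obtained by attaching a pendant edge to each of its vertices, and this gives ratio $1/3$, whereas the bipartite ratio is $2/5$. We leave open whether a similar recurrence describes the general case.

\end{document}
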